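\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Mp}{M_{\parallel}}
\newcommand{\Mt}{M_{\perp}}

\begin{document}
\title{\sffamily\bfseries\Large Roughness of $N$-component pinned
manifolds at two and three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the roughness exponent $\zeta$ of a manifold of dimension
$d=4-\epsilon$ in an $O(N)$-symmetric short-range random potential.
Expanding the renormalized disorder in Wiener chaos, we derive the
2-loop functional RG equation without evaluating any ambiguous graph.
For $N>1$ it differs from the published equation, which we show to
violate an exact identity. The $\epsilon^2$ term of $\zeta$ follows
for all $N$ as a quadrature. At three loops the ambiguities reduce to
two numbers. We resolve them at large $N$, where
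$\zeta-\epsilon/(4+N)\simeq
2^{-N/2}(\epsilon+\epsilon^2/2+\epsilon^3/4+\dots)/(8\rme)$.
This replaces the earlier second-order term $-\epsilon^2/(2N)$ and
adds the third order.
\end{abstract}
\maketitle

Domain walls, vortex lines and charge density waves are roughened by
impurities. Their common model is a $d$-dimensional elastic manifold
with an $N$-component displacement $u(x)$, whose ground state wanders
as $u\sim x^\zeta$ \cite{review}. The dependence of $\zeta$ on $N$ is
of particular interest, since the case $d=1$ is equivalent to KPZ
growth in $N$ dimensions \cite{KPZ}. For short-range (SR) disorder the
replica variational method gives the Flory value $(4-d)/(4+N)$
\cite{MP}, which is now proved to be a lower bound in $d=1,2,3$
\cite{DEHP}.

Corrections to this value come from the functional renormalization
group (FRG), as a series
$\zeta=\zeta_1\epsilon+\zeta_2\epsilon^2+\zeta_3\epsilon^3+\dots$
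\cite{Fisher}. At one loop Balents and Fisher found that
$\zeta_1-1/(4+N)$ is exponentially small in $N$ \cite{BF}. Beyond one
loop the cusp of the disorder correlator makes some graphs ambiguous.
For $N=1$ this has been overcome at two \cite{twoloop} and three loops
\cite{threeloop}. For $N>1$ the graphs depend on the direction from
which the cusp is approached. Le Doussal and Wiese (LW) chose it
parallel to the background field, noting that other choices exist
\cite{LW}. They obtained $\zeta_2\simeq-1/(2N)$ at large $N$ and
suggested an upper critical dimension near $2.5$ for KPZ. To our
knowledge this is still the highest order available for $N>1$;
Ref.~\cite{threeloop} reports that the 3-loop ambiguities could not be
lifted.

In this paper we organize perturbation theory so that no direction has
to be chosen. We obtain the 2-loop flow and $\zeta_2$ for all $N$, the
3-loop flow up to two constants, and $\zeta_3$ at large $N$. We work
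at the level of renormalized perturbation theory and, for $\zeta_3$,
of the replica saddle point. The identity which excludes the earlier
2-loop equation requires neither.

The manifold is placed in a harmonic well centered at $w$,
\begin{equation}
{\cal H}=\int_x \frac12(\nabla u)^2+\frac{m^2}2(u-w)^2+V(x,u)\ .
\end{equation}
The potential is centered Gaussian, with
$\overline{V(x,u)V(x',u')}=\delta^d(x-x')R_0(u-u')$, $R_0(u)=h_0(r)$
and $r=|u|$. Let $E(w)$ be the ground-state energy in a periodic box
of size $L$. The renormalized correlator of the field theory is
\cite{PLD}
\begin{equation}
R(w)=h(|w|)=L^{-d}\,\overline{E(w)E(0)}^{\,c}\ .
\end{equation}
Indices on $R$ denote derivatives, repeated or squared indices are
summed, and $\Delta$ is the Laplacian in $u$. The free propagator
$g(x)$ is the Fourier transform of $1/(q^2+m^2)$. For the ground-state
displacement $\phi=u-w$ we write
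\begin{equation}
\overline{\phi_i(x)\phi_j(0)}=\delta_{ij}G(x)\ ,\qquad G:=G(0)\ .
\end{equation}

We begin with an exact constraint. Take a finite lattice, and a smooth
$R_0$ whose derivatives of order $p\le3$ are $O(r^{-\gamma-p})$,
$\gamma>0$. Gaussian interpolation \cite{chaos} gives
\begin{equation}
R(w)=\int_0^1\rmd t\;\overline{R_0\big(w+\phi(0)-\phi'(0)\big)}\ .
\end{equation}
Here $\phi'$ is the ground state for a well at $0$ in the potential
$tV+\sqrt{1-t^2}\,V'$, with $V'$ an independent copy of $V$. The
separate laws of $\phi$ and $\phi'$ depend neither on $w$ nor on $t$.
They have zero mean and, because of the well, finite moments. A Taylor
expansion therefore yields
$R_0+G\Delta R_0-R_{0,ij}\int\rmd t\,\overline{\phi_i\phi_j'}$, up to
$O(|w|^{-\gamma-3})$. The mixed average tends to zero as
$|w|\to\infty$. To see this, approximate $\phi(0)$ in mean square by a
centered polynomial in finitely many values of $V(x,w+\cdot)$, do the
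same for $\phi'(0)$, and use Wick's theorem with $R_0\to0$. Hence
\begin{equation}\label{tail}
R(w)=R_0(w)+G\,\Delta R_0(w)+o(|w|^{-\gamma-2})\ .
\end{equation}

The anomalous 2-loop term of Ref.~\cite{LW} has the form
$-\alpha\Delta R-\beta h''$. With $\sigma=h'''(0^+)$, the choice made
there is
\begin{equation}\label{LW}
\alpha^{\rm LW}=\sigma^2/4\ ,\qquad \beta^{\rm LW}=(N+1)\sigma^2/8\ .
\end{equation}
In the tail the flow is linear, and $\beta\neq0$ adds a multiple of
$h_0''$ to $R$. This cannot be absorbed into $G$. Indeed, the
correlator
$h_0=\int_0^1\rmd s\,s^{\gamma/2-1}(2+\cos\ln s)\,\rme^{-sr^2}$ is
positive definite, and its tail contains $r^{-z}$ with $z=\gamma$ and
$z=\gamma\pm2i$. On these powers the ratio of $\Delta$ to
$\partial_r^2$ is $(z+2-N)/(z+1)$, which depends on $z$ unless $N=1$.
Thus (\ref{tail}) forces $\beta=0$ for $N>1$, and (\ref{LW}) is
excluded. Since $\gamma$ can be arbitrarily large, the argument
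applies within the SR class.

We now construct the flow. Add a non-random potential $U(x,u)$ to
${\cal H}$ at $w=0$. Let $f_n(k_1,x_1;\dots;k_n,x_n)$ be the $n$-th
derivative of $\overline E$ at $U=0$ in the directions
$\delta^d(x-x_a)\rme^{ik_a\cdot u}$, understood as a limit $T\to0$.
For instance $f_1=\overline{\rme^{ik\cdot\phi(x)}}$. The Wiener chaos
expansion of a covariance \cite{chaos} reads here
\begin{equation}\label{chaos}
R(w)=\sum_{n\ge1}\frac{L^{-d}}{n!}\int_{x_a,k_a} f_n^2\,
\prod_{a=1}^n\hat R_0(k_a)\,\rme^{ik_a\cdot w}\ ,
\end{equation}
with $\hat R_0$ the Fourier transform of $R_0$. Related expansions of
the energy correlator, and flows for two copies, were used in
Refs.~\cite{Bucheli,twocopy}. The advantage of (\ref{chaos}) is that
every vertex sitting on the cusp belongs to some $f_n$. These kernels
are averages in a single well. They are $O(N)$ invariant and do not
depend on $w$.

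The statistical tilt symmetry \cite{STS} constrains them in two ways.
First, a linear $U$ only translates the ground state in law. For
$n\ge2$, $f_n$ vanishes at $k_n=0$, and its part linear in $k_n$ is
\begin{equation}\label{rec}
f_{n-1}\sum_{a<n}k_n\cdot k_a\,g(x_n-x_a)\ .
\end{equation}
Second, an independent Gaussian random force, i.e.\
$R_0\to R_0-\lambda u^2/2$, adds to $\phi$ an independent Gaussian
field of covariance $\lambda\,g*g$. Setting $D_0=-h_0''(0)$, it
follows that $G(x)-D_0\,(g*g)(x)$ and
\begin{equation}\label{ftilde}
\tilde f_n:=f_n\exp\Big[\frac12\sum_{a,b}k_a\cdot k_b\,G(x_a-x_b)\Big]
\end{equation}
do not depend on $D_0$.

Expand $\tilde f_n$ in powers of the $k_a$. Only even degrees occur,
and for $n\geq2$ a monomial of degree below $2n$ is linear in some
$k_a$. By (\ref{rec}) and induction, these terms are exactly those of
the pure system, namely the sum over spanning trees
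\begin{equation}\label{trees}
t_n=\sum_{\rm trees}\ \prod_{(ab)\in{\rm tree}}
k_a\cdot k_b\,g(x_a-x_b)\ .
\end{equation}

For the remaining terms we use power counting. As in
Refs.~\cite{twoloop,LW} we expand in a correlator which already has a
linear cusp. We assume that averages in a single well are, order by
order, polynomials in the derivatives $h_0^{(p)}(0^+)$, $p\ge2$. We
assume nothing about the coefficients. Under the exact rescaling
$u\to\lambda u$, $V\to\lambda^2V$, the derivative $h_0^{(p)}(0^+)$ has
dimension $4-p$. A quantity of dimension $j>0$ which does not contain
$D_0$ thus contains at least $j$ factors of $\sigma$. The terms of
degree $2n-2+j$ in $\tilde f_n$ have coefficients of dimension $j$,
and the $k^2$ term of $\tilde f_1$ vanishes by the definition of $G$.
Using (\ref{rec}) once more for $\tilde f_2$, we get
\begin{align}
\tilde f_1&=1+O(R_0^4)\ ,\qquad \tilde f_n=t_n+O(R_0^2)\ ,\nn\\
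\tilde f_2&=t_2+\sigma^2\big[A_1(k_1\cdot k_2)^2
+A_2\,k_1^2k_2^2\big]+O(R_0^3)\ ,\nn\\
G(x)&=D_0\,(g*g)(x)+\sigma^2A_0+O(R_0^3)\ .\label{count}
\end{align}
The ambiguities are confined to the unknown functions $A_{0,1,2}(x)$
and to the higher orders.

We keep the number $G$ exact, and absorb the terms $a=b$ of
(\ref{ftilde}) into $\bar R=\rme^{G\Delta}R_0$. With
$P_{ij}=R_{ikl}R_{jkl}$, the terms $n\le3$ of (\ref{chaos}) give
\begin{align}
R={}&\bar R+\tfrac12I\,\bar R_{ij}^2
+I_A(\bar R_{ij}+D_0\delta_{ij})\bar P_{ij}\nn\\
&+\tfrac12I^2\,\bar R_{ij}\bar R_{ijkl}\bar R_{kl}+O(R_0^4)\ ,
\label{bare}
\end{align}
where $I=\int_xg^2\propto m^{-\epsilon}$ and
$I_A=\int_xg^2\,(g*g)\propto m^{-2\epsilon}$. Denote $-m\partial_m$ by
a dot, and set $D:=\dot G=\epsilon ID_0+O(R_0^2)$, so that
$\dot{\bar R}=D\Delta\bar R$. We differentiate (\ref{bare}) and
eliminate $\bar R$ by means of
\begin{equation}
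\bar R_{ij}=R_{ij}-I\,(P_{ij}+R_{ijkl}R_{kl})+O(R_0^3)\ .
\end{equation}
All fourth derivatives cancel, leaving
\begin{equation}
\dot R=D\Delta R+\frac{\epsilon I}2R_{ij}^2
+\epsilon(2I_A-I^2)(R_{ij}+D_0\delta_{ij})P_{ij}\ .
\end{equation}
One has $\epsilon(2I_A-I^2)=(\epsilon I)^2[\frac12+O(\epsilon)]$
\cite{twoloop}. Absorbing $\epsilon I$ into $R$ and measuring $u$ in
units of $m^{-\zeta}$, we arrive at
\begin{align}
\dot R={}&(\epsilon-4\zeta)R+\zeta u_iR_i+D\Delta R\nn\\
&+\tfrac12R_{ij}^2+\tfrac12M_{ij}P_{ij}\ ,\qquad
M_{ij}=R_{ij}+D\delta_{ij}\ .\label{flow}
\end{align}
The matrix $M$ has eigenvalues $\Mp=D+h''$ and $\Mt=D+h'/r$, and the
2-loop term is
\begin{equation}\label{S}
\tfrac12M_{ij}P_{ij}=\tfrac12\Mp(\Mp')^2
+\tfrac{N-1}2(\Mp+2\Mt)(\Mt')^2\ .
\end{equation}

Only the scalar $D$ remains unknown. It is fixed by the usual
condition that the flow generate no term proportional to $r$, or
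super-cusp \cite{twoloop,LW}, which would make the variance of the
force infinite. At small $r$ the right-hand side of (\ref{flow})
contains $\frac{N+1}2\sigma r\,[D+h''(0)+\sigma^2/2]$. Hence
\begin{equation}\label{D}
D=-h''(0)-\tfrac12\sigma^2+O(\epsilon^3)\ .
\end{equation}
Equations (\ref{flow})--(\ref{D}) are the 2-loop flow. Its anomalous
term has $\alpha=\sigma^2/2$ and $\beta=0$. It satisfies (\ref{tail}),
and for $N=1$ it is the known equation \cite{twoloop}.

The same construction applies at three loops. Squaring $t_n$ produces
the graphs $\Gamma$ whose lines can be split into two spanning trees.
Each carries its usual symmetry factor, times the number $\nu(\Gamma)$
of ordered splittings. A subgraph $\Gamma'$ with $v$ vertices has at
most $2v-2$ lines, and diverges only if it has exactly that many. Both
trees then span it, so that
$\nu(\Gamma)=\nu(\Gamma')\nu(\Gamma/\Gamma')$. Subdivergences are
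therefore subtracted as in a scalar theory with potential $-R$. In
minimal subtraction, each $l$-loop term of the scalar
$\beta$-function is simply multiplied by $\nu(\Gamma)/2^l$. (A
related mapping is known for periodic disorder \cite{WF}.)

This factor vanishes for graphs with a triple line. It is $12/8$ for
the tetrahedron, and $1$ for the other graphs up to three loops. In
the order written below, the scalar 3-loop coefficients are
$\frac14$, $2$, $-\frac14$, $-\frac18$ and $\frac12\zeta(3)$, with
$\zeta(3)=1.202\ldots$ \cite{phi4}. By tilt symmetry $D$ enters only
through $M$. By (\ref{count}), the unknown functions enter at order
$R^4$ either through $D$, or as $\sigma^2$ times a product of two
third derivatives. The 3-loop addition to (\ref{flow}) is thus
\begin{align}
\delta\dot R={}&\tfrac14M_{ij}M_{kl}R_{ikmn}R_{jlmn}
+2M_{ij}R_{imn}R_{klm}R_{jkln}\nn\\
&-\tfrac14M_{ij}R_{ikl}R_{jmn}R_{klmn}-\tfrac18P_{ij}^2\nn\\
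&+\tfrac34\zeta(3)\,R_{ijk}R_{ilm}R_{jln}R_{kmn}\nn\\
&+\sigma^2\big(c_1R_{ijk}^2+c_2R_{ijj}R_{ikk}\big)\ ,\label{three}
\end{align}
where $c_{1,2}(N)$ are finite if the theory is renormalizable. A
finite term of order $\sigma^3r$ in $h$ can be removed by
$R\to R+{\rm const}\,\sigma^2\Delta R$, which shifts $c_1$. We may
therefore again fix $D$ by the absence of a linear term.

As a check, set $N=1$. Reference \cite{threeloop} finds coefficients
$\frac14-C$ for $\epsilon MR'''^2$, $\frac34\zeta(3)-\frac C2$ for
$R'''^4$, $C$ for $M^2R''''^2$, and $2-C$ for $MR'''^2R''''$. The
constant $C$ depends on the scheme: the change
$R\to R+\lambda M(R'''^2-\sigma^2)$ shifts it by $-2\lambda$.
Equation (\ref{three}) reproduces all four coefficients with
$C=\frac14$. The anomalous terms of that work correspond to
$c_1+c_2=\frac12-\frac32\zeta(3)$.

We turn to the SR fixed point, first at two loops. Integrating
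(\ref{flow}) over $u$ gives the sum rule
\begin{equation}\label{sum}
[(4+N)\zeta-\epsilon]\int_uR
=\frac12\int_u\big(R_{ij}^2+M_{ij}P_{ij}\big)\ .
\end{equation}
To this order $M_{ij}=\int_kk_ik_j(1-\cos k\cdot u)\hat R(k)$ is a
positive matrix, and so is $P$. Both terms are positive, in accord
with the Flory bound \cite{DEHP}. The truncated series of
Ref.~\cite{LW} falls below that bound: for $d=3$, $N=6$ it gives
$0.091<1/10$.

To extract $\zeta_2$, fix the scale of $u$ by $D=\epsilon$ and write
$h=\epsilon h_1+\epsilon^2h_2$. Let $p=1+h_1''$, $b=1+h_1'/r$ and
$\theta=1-4\zeta_1$. The 1-loop fixed point \cite{BF,LW} obeys
\begin{equation}\label{one}
\theta h_1+\zeta_1rh_1'+\tfrac12(p^2-1)+\tfrac{N-1}2(b^2-1)=0\ ,
\end{equation}
with $p\simeq2b\simeq\sigma_1r$ at small $r$ and
$\sigma_1^2=4(1-2\zeta_1)/(N+3)$. The next order is
\begin{equation}\label{two}
p\,h_2''+v\,h_2'+\theta h_2=\zeta_2(4h_1-rh_1')-S\ ,
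\end{equation}
where $v=(N-1)b/r+\zeta_1r$ and
$S=\frac12p\,p'^2+\frac{N-1}2(p+2b)\,b'^2$. Let $Z$ be the solution of
\begin{equation}\label{Z}
(pZ')'-vZ'+\theta Z=0
\end{equation}
which grows as $r^{\theta/\zeta_1}$ at infinity. It is unique up to a
factor, since the other solution grows faster than any power. Its
exponents at the origin are $0$ and $(N-1)/2$.

Differentiate (\ref{two}), multiply by $Z$ and integrate. By
(\ref{Z}) the left-hand side reduces to the boundary term
$Z(ph_2''+vh_2')-pZ'h_2'$. It vanishes at infinity because $h_2$
decays rapidly, and at the origin because $p$ and $h_2'$ are $O(r)$.
Thus, for every $N$,
\begin{equation}\label{zeta2}
\zeta_2={\cal L}[S]\ ,\qquad
{\cal L}[f]:=\frac{\int_0^\infty Zf'\,\rmd r}
{\int_0^\infty Z\,(3h_1'-rh_1'')\,\rmd r}\ .
\end{equation}

This can be related to the numbers tabulated in Ref.~\cite{LW}. The
choice (\ref{LW}) adds to $S$ the term
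$\frac{N-1}8\sigma_1^2[(N+1)(b-1)-\Delta h_1]$. A change of $D$ is a
change of scale, so ${\cal L}[\Delta h_1]=0$. Differentiating
(\ref{one}) with respect to $N$ gives
${\cal L}[b^2-1]=2\,\rmd\zeta_1/\rmd N$. Therefore
\begin{equation}\label{shift}
\zeta_2=\zeta_2^{\rm LW}-\frac{N^2-1}8\,\sigma_1^2
\Big(\frac{\rmd\zeta_1}{\rmd N}-\frac12{\cal L}[(b-1)^2]\Big)\ .
\end{equation}
For $N=3$ the table gives $\zeta_1=0.15191$,
$\zeta_2^{\rm LW}=-0.00296$ and, by interpolation,
$\rmd\zeta_1/\rmd N\approx-0.022$. The last term of (\ref{shift}) is
quadratic in $h_1$ and exponentially small at large $N$. Dropping it
gives the rough estimate $\zeta_2(3)\approx+0.007$.

At large $N$ the fixed point can be found analytically, by the
matching used in Ref.~\cite{BF}. Set $y=\zeta r^2/(2D)$ and
$h=(D^2/\zeta)\,Q(y)$, with $\zeta\simeq\epsilon/N$. For $y=O(1)$ the
term (\ref{S}) is of relative order $1/N$, and (\ref{flow}) becomes
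$Q+Q'+\frac12Q'^2=0$. With $b=1+Q'$ and $b(0)=0$, the solution is
$y=-b-\ln(1-b)$. Thus $Q\simeq\rme^{-1-y}$ for $y\gg1$, and this
Gaussian solves the linearized equation exactly when
$\zeta=\epsilon/(4+N)$.

The two sides of (\ref{sum}) are dominated by $y\simeq N/2$ and
$y\simeq N/4$, where the Gaussian form holds and
$M_{ij}\simeq D\delta_{ij}$. One has
$\int_uR^2/\int_uR=2^{-N/2}D^2/(\rme\zeta)$. In Fourier space
$\hat R^2$ concentrates at $k^2=\epsilon/(2D)$, so each contracted
pair of derivatives gives this factor. In the same region the 3-loop
terms (\ref{three}) reduce to
$\frac14D^2R_{ijkl}^2+c_1\sigma^2R_{ijk}^2$, with
$\sigma^2\simeq4\epsilon D/N$, and for $y=O(1)$ they are negligible.
Here we use $c_1=O(N)$ and $c_2\ll N$, as found below. Hence
\begin{align}
\zeta-\frac\epsilon{4+N}&\simeq\frac{2^{-N/2}}{8\rme}\,\epsilon F\ ,
\label{defF}\\
F&=1+\frac\epsilon2+\Big(\frac18+\frac{4c_1}N\Big)\epsilon^2+\dots
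\label{Fpert}
\end{align}

To fix $c_1$ we compute $F$ a second time, by inserting the large-$N$
saddle point into (\ref{chaos}). We take $2<d<4$ and assume that the
limit $N\to\infty$ commutes with the $\epsilon$-expansion. Before
rescaling, $\int_uR\propto m^{\epsilon-(4+N)\zeta}$, so we need the
growth rate of this integral. We choose $R_0=NB(u^2/N)$ with
$B(\chi)\propto\rme^{-\chi/2}$. This Gaussian is already the
fixed-point tail to the order required: by (\ref{count}), the first
correction to the linear term $D\Delta R$ is $\sigma^4\Delta^2R$,
which is of 4-loop order.

The saddle point has continuous replica symmetry breaking
\cite{MP,largeN}, and can be stated as follows. Let $g_\mu$ be the
propagator with squared mass $\mu$, let $q_\mu=-\partial_\mu g_\mu$,
and write $I_\mu=q_\mu(0)=\Gamma(a)\mu^{-a}/(4\pi)^{d/2}$ with
$a=\epsilon/2$. Pairs of distinct replicas are labeled by
$\mu\in[m^2,m_c^2]$, where $m_c$ is the Larkin mass. Their
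correlation is
\begin{equation}\label{Gmu}
G_\mu(x)=s(m^2)\,q_{m^2}(x)+\int_{m^2}^\mu\rmd s(\mu')\,q_{\mu'}(x)\ ,
\end{equation}
with $s(\mu)=-2B'(2G-2G_\mu(0))$. The Parisi parameter is $T/s'(\mu)$,
and the diagonal correlation is $G_{m_c^2}+Tg_{m_c^2}$.
Differentiating the equation for $s$ gives $4B''I_\mu=1$, i.e.\
$s=1/I_\mu$. At $\mu=m^2$ the same equation then gives
$B(2G)=1/(\rme I)$, so that
$\bar R=N\rme^{-u^2/2N}/(\rme I)$.

The kernel $f_2$ is $-1/T$ times a connected thermal correlation of
two exponentials, that is, a sum over one replica index. At $N=\infty$
the replica fields are Gaussian. Thus $\tilde f_2$ depends only on
$k_1\cdot k_2$, and $c_2$ is subleading. Integrating by parts in the
Parisi parameter, we find at $T\to0$, for $x\gg1/m_c$,
\begin{align}
f_2(k,x;-k,0)&=-k^2\,\rme^{-k^2G}\,\Phi(x)\ ,\nn\\
\Phi(x)&=\int_{m^2}^\infty\rmd\mu\;q_\mu(x)\,\rme^{k^2G_\mu(x)}\ .
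\end{align}
Now integrate (\ref{chaos}) over $w$. The term $n=1$ gives
$\int_uR_0$, and the $n$-th term is smaller by $n^{-N/2}$, up to
powers of $N$. For $n=2$ the $k$ integral concentrates at $k^2=1/2$,
so
\begin{equation}\label{growth}
\frac{\int_uR}{\int_uR_0}\simeq1+\frac{N\,2^{-N/2}}{8\rme}\,
\frac1I\int_x\Phi(x)^2\ .
\end{equation}
Comparing with (\ref{defF}), $\epsilon F$ is the coefficient of
$\ln(m_c/m)$ in $I^{-1}\int_x\Phi^2$.

This logarithm comes from $1/m_c\ll x\ll1/m$. With $z=x\sqrt\mu$ one
has $q_\mu(x)=I_\mu\kappa(z)$, where
$\kappa(z)=2(z/2)^aK_a(z)/\Gamma(a)$ and $K_a$ is a Bessel function.
Define $W(z)=\int_z^\infty\kappa(t)\,\rmd t/t$. Then (\ref{Gmu})
becomes
\begin{equation}
\tfrac12G_\mu(x)=\tfrac12\kappa(mx)+aW(mx)-aW(z)\ .
\end{equation}
The Mellin transform of $\kappa$ is
$2^{s-1}\Gamma(\frac s2)\Gamma(\frac s2+a)/\Gamma(a)$. It gives
$W(z)\simeq\ln(2/z)+\frac12[\psi(1)+\psi(a)]$ at small $z$, with
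$\psi=\Gamma'/\Gamma$. Hence for $mx\ll1$
\begin{equation}
\Phi(x)=g_0(x)\Big(\frac2{mx}\Big)^{a}
\rme^{\frac a2[\psi(1)+\psi(1+a)]}\,\langle\rme^{-aW}\rangle\ .
\end{equation}
The average is taken with weight $z^{1-a}K_a(z)\,\rmd z$, and
$g_0=\Gamma(1-a)/(4\pi^{2-a}x^{2-2a})$. Multiplying $x^d\Phi^2/I$ by
the area $2\pi^{2-a}/\Gamma(2-a)$ of the unit sphere, we obtain
\begin{equation}\label{F}
F=\frac{\Gamma(1-a)\,\rme^{a[\psi(1)+\psi(1+a)]}}{(1-a)\,\Gamma(1+a)}
\,\langle\rme^{-aW}\rangle^2\ .
\end{equation}
The first factor equals $[1+\pi^2a^2/6+O(a^3)]/(1-a)$. In the second,
$\kappa=2aK_0+O(a^2)$ gives
\begin{equation}
\langle W\rangle\simeq2a\int_0^\infty\frac{\rmd t}t\,
K_0(t)\,[1-tK_1(t)]=\frac{\pi^2a}{12}\ .
\end{equation}
The integral is the limit $s\to0$ of the Mellin transform
$2^{s-2}\Gamma(\frac s2)^2[1-\Gamma(1+\frac s2)^2/\Gamma(1+s)]$.
The terms in $\pi^2$ cancel, and $F=1+a+a^2+O(a^3)$.

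The term $a=\epsilon/2$ agrees with (\ref{Fpert}). This is an
independent check of the 2-loop result at large $N$, since (\ref{F})
uses neither the loop expansion nor the condition on the super-cusp.
The next term gives $c_1\simeq N/32$ and
\begin{equation}\label{final}
\zeta\simeq\frac\epsilon{4+N}+\frac{2^{-N/2}}{8\rme}
\Big[\epsilon+\frac{\epsilon^2}2+\frac{\epsilon^3}4
+O(\epsilon^4)\Big]\ ,
\end{equation}
each coefficient in the bracket being its limit as $N\to\infty$. The
first is that of Ref.~\cite{BF}; the other two are new. Through three
loops the Flory exponent thus receives no correction in powers of
$1/N$. We do not claim that the geometric pattern continues, since the
term $\sigma^4\Delta^2R$ contributes at the next order.

We finally consider the directed polymer, $\epsilon=3$. In
Ref.~\cite{LW} the 1-loop, 2-loop and Pad\'e curves all crossed the
thermal value $1/2$ near $N=2.5$. They agreed because
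$\zeta_2^{\rm LW}$ happens to vanish close to that point, a zero
produced by the choice (\ref{LW}). At $N=3$ our estimate of $\zeta_2$
moves the 1-loop value $0.46$ up to about $0.52$, instead of down to
$0.43$. Simulations give about $0.59$ \cite{MPP}. The crossing point
therefore shifts with the order of the expansion, and we see no ground
for identifying it with an upper critical dimension.

To conclude, separating the averages in a single well from the
correlation between two wells removes the dependence on direction from
the $N$-component FRG. This gives the 2-loop flow
(\ref{flow})--(\ref{D}) and the exponent (\ref{zeta2}) for all $N$,
and the 3-loop exponent (\ref{final}) at large $N$. For $1<N<\infty$
we have not determined $c_1$ and $c_2$. They are properties of the
scale-free model $R_0=\sigma|u|^3/6$, and are all that is missing for
$\zeta_3(N)$.

\end{document}
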